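\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\alph*),font=\normalfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{KitaokaConj}{Kitaoka's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\UK}{\mathcal U_K}
\newcommand{\ip}{\mathfrak p}
\newcommand{\iq}{\mathfrak q}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\N}{N}

\title[Universality of ternary quadratic forms]{Universality of ternary quadratic forms over real quadratic and quartic fields}
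\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal quadratic form, ternary quadratic form, Kitaoka's Conjecture, quaternion order, neighbour, spinor genus}
\subjclass[2020]{11E12, 11E20, 11R11, 11R16, 11R52}

\begin{document}

\begin{abstract}
We decide, for every real quadratic field other than $\Q(\sqrt{77})$, whether it admits a universal ternary quadratic form, not necessarily classical. Such a form exists exactly over $\Q(\sqrt D)$ with $D=2,3,5,6,7,13,17,21,33,41$. We also show that universal ternary forms exist over ten totally real quartic fields, among them the eight of smallest discriminant. The proofs are unconditional and cover forms that are not alone in their spinor genus. They rest on the fact that an element of trace zero in a maximal quaternion order also lies in a neighbouring order at each dyadic prime where the algebra splits.
\end{abstract}

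\maketitle

\section{Introduction}

Four variables are enough for a positive definite quadratic form over $\Z$ to represent every positive integer, by Lagrange's theorem, and a local obstruction shows that three never are. When local obstructions are absent, it can be very difficult to show that a ternary form misses nothing. For instance, the statement that $x^2+2y^2+5z^2+xz$ takes every odd positive value was proved by Rouse \cite{Ro} only under GRH. Local methods produce a representation by some form in the genus, and they do not say which one.

Over a totally real number field of even degree, the local obstruction can disappear. Maa\ss{} \cite{Ma} showed that $x^2+y^2+z^2$ represents every totally positive integer of $\Q(\sqrt5)$, and much of the later work on such forms was guided by the following prediction.

\begin{KitaokaConj}
Universal classical ternary quadratic forms exist over only finitely many totally real number fields.
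\end{KitaokaConj}

Here a quadratic form over a totally real field $K$ has coefficients in $\OK$ and is positive definite in every real embedding. It is \emph{universal} if it represents every totally positive element of $\OK$, and \emph{classical} if its mixed coefficients are divisible by $2$.

For classical forms, the answer is now known. Chan--Kim--Raghavan \cite{CKR} found that the quadratic fields in question are $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$. Odd degrees were excluded by Earnest--Khosravani \cite{EK}, degree $4$ by Kramer--Kr\'asensk\'y \cite{KK}, and all remaining degrees by Kala--Kominers--Oller--Yatsyna \cite{KKOY}. The last paper also shows that the set of fields stays finite when non-classical forms are allowed.

It remains to determine this larger finite set, and the problem has been open already in degree $2$. Kala--Kr\'asensk\'y--Park--Yatsyna--\.Zmija \cite{KKPYZ} narrowed the real quadratic fields down to eleven candidates, or thirteen if lattices that are not free are included. For each of them they gave a lattice that appears to be universal. As pointed out in \cite{KK}, proving universality could be very hard. We prove existence for ten of the eleven fields.

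\begin{theorem}\label{th:main}
Let $D>1$ be squarefree, $D\neq77$. There is a universal ternary quadratic form over $\Q(\sqrt D)$ if and only if
\[
D\in\{2,3,5,6,7,13,17,21,33,41\}.
\]
\end{theorem}

The cases $D=2,3,5$ are in \cite{CKR}, and the implication ``only if'' is due to \cite{KKPYZ}. For the other seven values, we show in Theorem~\ref{th:explicit} that the following forms are universal:
\begin{equation}\label{eq:forms}
\begin{aligned}
Q_6&=x^2+y^2+2z^2+\sqrt6\,xz+yz,\\
Q_7&=x^2+y^2+2z^2+\sqrt7\,yz,\\
Q_{13}&=x^2+y^2+2z^2+\tfrac{1+\sqrt{13}}2\,xz+\tfrac{1-\sqrt{13}}2\,yz,\\
Q_{17}&=x^2+xy+y^2+\sqrt{17}\,yz+6z^2,\\
Q_{21}&=\tfrac{5+\sqrt{21}}2\,x^2+y^2+\tfrac{3+\sqrt{21}}2\,yz+\tfrac{5+\sqrt{21}}2\,z^2,\\
Q_{33}&=x^2+xy+2y^2+2\sqrt{33}\,yz+19z^2,\\
Q_{41}&=x^2+xy+2y^2+\sqrt{41}\,yz+6z^2.
\end{aligned}
\end{equation}

\medskip

The same method applies in degree $4$, where no classical examples exist.

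\begin{theorem}\label{th:quartic}
There is a universal ternary quadratic form over each of the totally real quartic fields of discriminant
\[
725,\ 1125,\ 1600,\ 1957,\ 2000,\ 2048,\ 2225,\ 2304,\ 2777,\ 6809.
\]
In particular, one exists over every totally real quartic field of discriminant less than $2525$.
\end{theorem}

The cases of discriminant $1600$ and $2000$ were announced earlier by Kr\'asensk\'y--Scharlau (see \cite{KK,KKPYZ}). In degree $6$, we find a ternary form whose exceptions all lie in a single square class (Proposition~\ref{pr:sextic}).

\medskip

Our forms are the reduced norm on the trace zero parts of maximal orders in a definite quaternion algebra. Such a form represents $\alpha$ precisely when the order contains a square root of $-\alpha$. The polynomial $t^2+\alpha$ has a root modulo every dyadic prime, and so this square root always lies in two adjacent maximal orders. Consequently, an order that meets every edge of the dyadic neighbour graph gives a universal form. We detect such orders by the mass formula.

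The tools are classical. Neighbours go back to Kneser \cite{Kn}, and Schulze-Pillot \cite{SP} studied representations by ternary forms through the neighbour graph. Moving representations between the classes of a genus is a standard way to prove regularity over $\Z$, as in \cite{JKS,Oh}. The description by embeddings of quadratic orders is that of Eichler and Gross \cite{Gr}. For $D=13,17$ and for the quartic discriminants $725$, $1957$, $2777$, the genus that we use has one class, so these cases can also be read off from the lists in \cite{KV,KL}.

These results fall short of a complete solution of the non-classical problem. In particular, we do not settle $\Q(\sqrt{77})$. Section~\ref{se:notes} describes what is left.

\section{Preliminaries}\label{se:prelims}

\subsection{Algebraic integers and units}

Let $K$ be a totally real number field of degree $d$. We write $\OK^+$ for the set of its totally positive integers, and $\UK\supset\UK^+\supset\UK^2$ for the groups of units, of totally positive units and of squares of units. The class number $h$ and the narrow class number $h^+$ satisfy $h^+/h=|\UK^+/\UK^2|$. A \emph{prime} is a nonzero prime ideal $\ip$ of $\OK$. Its norm is $\N\ip=|\OK/\ip|$, and it is \emph{dyadic} if it contains $2$.

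\begin{convention}
Throughout Sections~\ref{se:prelims} and~\ref{se:criterion}, we assume that
\begin{equation}\label{eq:star}
d\text{ is even},\qquad h=1,\qquad h^+\le2. \tag{$*$}
\end{equation}
\end{convention}

If $h^+=2$, we denote by $E$ the narrow Hilbert class field of $K$. It is totally imaginary, and it is the only quadratic extension of $K$ that is unramified at all primes. A prime splits in $E$ exactly when it has a totally positive generator.

\subsection{Quadratic forms and lattices}

Since $h=1$, all $\OK$-lattices are free, and we identify quadratic lattices with quadratic forms. For a form $Q$, put
\[
b(v,w)=Q(v+w)-Q(v)-Q(w).
\]
We write $e_1,e_2,e_3$ for the standard basis of $\OK^3$. The \emph{half-discriminant} of
\[
Q=a_1x^2+a_2y^2+a_3z^2+c_1yz+c_2xz+c_3xy
\]
is
\[
\disc Q=4a_1a_2a_3+c_1c_2c_3-a_1c_1^2-a_2c_2^2-a_3c_3^2.
\]

\subsection{Maximal orders}

As $d$ is even, there is a quaternion algebra $H$ over $K$ ramified exactly at the real places. Let $\trd$ and $\nrd$ be its reduced trace and norm. We use four standard results, all of which can be found in \cite{Vo}.

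\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Every totally imaginary quadratic extension of $K$ embeds in $H$, and its ring of integers then lies in a maximal order \cite[Ch.~14 and~15]{Vo}.
\item\label{H2} The group $\nrd(H^\times)$ consists of all totally positive elements of $K$ \cite[Ch.~14]{Vo}.
\item\label{H3} Let a superscript $1$ denote the elements of reduced norm $1$, and let $\widehat H$ be the ring of finite adeles of $H$. For every prime $\ip$, the set $H^1H_\ip^1$ is dense in $\widehat H^1$ (strong approximation, \cite[Ch.~28]{Vo}).
\item\label{H4} Let $R_1,\dots,R_n$ be the left orders of representatives of the right ideal classes of a maximal order. Then $\sum_i[R_i^\times:\UK]^{-1}=2^{1-d}|\zeta_K(-1)|$ (Eichler's mass formula, \cite[Ch.~26]{Vo}).
\end{enumerate}

A \emph{type} is an $H^\times$-conjugacy class of maximal orders. For a maximal order $R$, put
\[
\Gamma(R)=R^\times/\UK,\qquad R^0=\{v\in R\mid \trd v=0\}.
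\]
The group $\Gamma(R)$ is finite. We regard $R^0$ as a ternary quadratic form by means of $\nrd$. Thus $R^0$ represents $\alpha\in\OK^+$ if and only if $R$ contains an element with square $-\alpha$.

Every completion $R_\ip$ is a $2\times2$ matrix ring, whose normaliser is $K_\ip^\times R_\ip^\times$. Since $h=1$, it follows that the normaliser of $R$ is $K^\times R^\times$, and that two right ideals of $R$ with the same left order differ by a scalar. Hence the orders in \ref{H4} represent each type exactly once. The \emph{mass} of a set of types is the sum of $1/|\Gamma(R)|$ over that set.

\begin{lemma}\label{le:genus}
Let $Q$ be a positive definite ternary form over $\OK$ with $\disc Q\in\UK^2$. Then $Q\simeq R^0$ for some maximal order $R$.
\end{lemma}

\begin{proof}
Fix a maximal order $R'$. For each prime $\ip$, the reduction of $Q$ modulo $\ip$ defines a smooth conic over a finite field. This conic has a point, which lifts by Hensel's lemma to an isotropic vector that splits off a hyperbolic plane. Comparing half-discriminants, we get $Q\simeq-x^2-yz\simeq (R'_\ip)^0$ over the completion of $\OK$ at $\ip$.

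By the Hasse--Minkowski theorem, we can therefore view $Q$ as a lattice $L$ on the trace zero subspace of $H$. Every isometry of the completion of this subspace is, up to sign, conjugation by an element of $H_\ip^\times$. So each $L_\ip$ is the trace zero part of a maximal order of $H_\ip$, which we can take to be $R'_\ip$ for almost all $\ip$. These local orders are the completions of the required $R$.
\end{proof}

\subsection{Neighbours and spinor genera}

Let $R$ be a maximal order and $\ip$ a prime. Write $R_\ip=\operatorname{End}(\Lambda)$ for a lattice $\Lambda$ in $K_\ip^2$. Each line in $\Lambda/\ip\Lambda$ has a preimage $\Lambda'\subset\Lambda$. It determines a maximal order that equals $\operatorname{End}(\Lambda')$ at $\ip$ and agrees with $R$ elsewhere. These $\N\ip+1$ orders are the \emph{$\ip$-neighbours} of $R$, and $\Gamma(R)$ permutes them in the same way as it permutes the lines. The neighbour relation is symmetric and makes the maximal orders of $H_\ip$ into a tree \cite[Ch.~23]{Vo}.

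Let $d_\ip(R,R')$ be the distance between $R_\ip$ and $R'_\ip$ in this tree, and let $\rho(R,R')$ be the narrow ideal class of $\prod_\ip\ip^{d_\ip(R,R')}$. Trees are bipartite and $h^+\le2$, so
\[
\rho(R,R'')=\rho(R,R')\rho(R',R'').
\]
We say that $R$ and $R'$ lie in the same \emph{spinor genus} if $\rho(R,R')$ is trivial. For $g\in H^\times$, the distance $d_\ip(R,gRg^{-1})$ has the same parity as the $\ip$-adic valuation of the totally positive number $\nrd g$. Thus there are $h^+$ spinor genera, and each is a union of types. Passing to a $\ip$-neighbour preserves the spinor genus exactly when $\ip$ has a totally positive generator.

The next two lemmas are well known. We include their short proofs.

\begin{lemma}\label{le:connected}
Let $R$ and $R'$ lie in the same spinor genus, and let $\ip$ be a prime. Then $R$ is joined to a conjugate of $R'$ by a chain of $\ip$-neighbours.
\end{lemma}

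\begin{proof}
Choose $g\in\widehat H^\times$ with $\widehat R'=g\widehat Rg^{-1}$. The ideal defined by $\nrd g$ has a totally positive generator. By \ref{H2}, after replacing $R'$ by a conjugate and multiplying $g$ on the right by an element of $\widehat R^\times$, we may assume that $\nrd g=1$. Then $g\in H^1H^1_\ip\widehat R^1$ by \ref{H3}. Hence a conjugate of $R'$ agrees with $R$ at all primes other than $\ip$, and the tree at $\ip$ is connected.
\end{proof}

\begin{lemma}\label{le:mass}
Every spinor genus has mass
\[
\mu=\frac{|\zeta_K(-1)|}{2^{d-1}h^+}.
\]
\end{lemma}

\begin{proof}
By \ref{H4}, it is enough to show that the two spinor genera have equal mass when $h^+=2$. Take a prime $\iq$ without a totally positive generator, and let $a(R,R')$ be the number of $\iq$-neighbours of $R$ that are conjugate to $R'$. There are $a(R,R')|\Gamma(R')|$ elements $g\in H^\times/K^\times$ for which $gR'g^{-1}$ is a $\iq$-neighbour of $R$. Replacing $g$ by $g^{-1}$ gives
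\[
\frac{a(R,R')}{|\Gamma(R)|}=\frac{a(R',R)}{|\Gamma(R')|}.
\]
Sum this over the types $R$ in one spinor genus and $R'$ in the other, and divide by $\N\iq+1$.
\end{proof}

\subsection{Unit groups}

We call a maximal order $R$ \emph{$\ip$-transitive} if $\Gamma(R)$ permutes its $\ip$-neighbours transitively, and \emph{$\ip$-intransitive} otherwise. This depends only on the type of $R$.

\begin{lemma}\label{le:units}
Let $R$ be a maximal order.
\begin{enumerate}
\item\label{u:list} The group $\Gamma(R)$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$.
\item\label{u:order} If $\Gamma(R)$ has an element of order $n$, then $2+\zeta+\zeta^{-1}=\varepsilon\tau^2$ for some primitive $n$th root of unity $\zeta$, some $\varepsilon\in\UK^+$ and some $\tau\in\OK$. In particular, $\zeta+\zeta^{-1}\in K$. If $n=4$, then $2$ ramifies in $K$, and if $n=6$, then $3$ ramifies in $K$.
\item\label{u:klein} If $h^+=1$ and some dyadic prime has odd local degree, then $\Gamma(R)$ has no subgroup isomorphic to $(\Z/2\Z)^2$.
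\item\label{u:trans} Let $\N\ip\in\{2,4\}$ and $\ell=\N\ip+1$. Then $R$ is $\ip$-transitive if and only if $\ell$ divides $|\Gamma(R)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{u:list} A real embedding of $K$ turns $\Gamma(R)$ into a finite subgroup of $\mathrm{SO}(3)$.

\ref{u:order} If $g\in R^\times$ has order $n$ in $\Gamma(R)$, then the ratio $\zeta$ of its eigenvalues is a primitive $n$th root of unity, and $(\trd g)^2/\nrd g=2+\zeta+\zeta^{-1}$.

\ref{u:klein} Suppose that $u,v\in R^\times$ give distinct commuting involutions in $\Gamma(R)$. Both have trace zero, and $vuv^{-1}=\pm u$. The sign $+$ would force $v\in Ku$, so $uv=-vu$. Since $\UK^+=\UK^2$, we can rescale to get $u^2=v^2=-1$. Thus $H$ is the Hamilton quaternion algebra over $K$. That algebra ramifies at every dyadic prime of odd local degree, which is a contradiction.

\ref{u:trans} Transitivity clearly implies that $\ell$ divides $|\Gamma(R)|$. Conversely, as $\ell$ is prime, we can take $g\in R^\times$ of order $\ell$ in $\Gamma(R)$. For a suitable sign, $u=\pm g^2/\nrd g$ is a primitive $\ell$th root of unity in $R$. Its eigenvalues modulo $\ip$ are primitive $\ell$th roots of unity, and these do not lie in $\OK/\ip$. So $u$ fixes none of the $\ell$ neighbours and must permute them cyclically.
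\end{proof}

\section{Universality from dyadic neighbours}\label{se:criterion}

\subsection{Moving representations}

The following observation is the basis of all our results.

\begin{lemma}\label{le:move}
Let $R$ be a maximal order, $v\in R^0$ and $\alpha=\nrd v$. If $-\alpha$ is a square modulo a prime $\ip$, then $v$ lies in a $\ip$-neighbour of $R$. If $\ip$ is dyadic, this conclusion holds for every $v\in R^0$.
\end{lemma}

\begin{proof}
Write $R_\ip=\operatorname{End}(\Lambda)$. The characteristic polynomial of $v$ is $t^2+\alpha$. If it has a root modulo $\ip$, then $v$ maps some line in $\Lambda/\ip\Lambda$ into itself. It then maps the preimage $\Lambda'$ of this line into itself, and so lies in the corresponding neighbour. For the last claim, every element of a finite field of characteristic $2$ is a square.
\end{proof}

\begin{definition}
A spinor genus \emph{represents} $\alpha\in\OK^+$ if it contains an order $R$ such that $R^0$ represents $\alpha$. It is \emph{full} if it represents every element of $\OK^+$.
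\end{definition}

We need a simple special case of the theory of selectivity of Chinburg--Friedman \cite{CF}.

\begin{lemma}\label{le:full}
If $h^+=1$, then the only spinor genus is full. If $h^+=2$, then:
\begin{enumerate}
\item\label{f:both} both spinor genera represent every $\alpha\in\OK^+$ with $K(\sqrt{-\alpha})\neq E$;
\item\label{f:E} if a maximal order contains a copy of $\mathcal O_E$, then its spinor genus is full.
\end{enumerate}
In particular, a full spinor genus always exists.
\end{lemma}

\begin{proof}
By \ref{H1}, for every $\alpha\in\OK^+$ there are a maximal order $R$ and an element $v\in R^0$ with $\nrd v=\alpha$. This settles the case $h^+=1$.

Let $h^+=2$ and $K(\sqrt{-\alpha})\ne E$. By Chebotarev's theorem, some prime $\iq$ splits in $K(\sqrt{-\alpha})$ and is inert in $E$. By Lemma~\ref{le:move}, $v$ lies in a $\iq$-neighbour of $R$, and this neighbour belongs to the other spinor genus. This proves \ref{f:both}.

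For the remaining $\alpha$ we have $\sqrt{-\alpha}\in\mathcal O_E$, which gives \ref{f:E}. An order as in \ref{f:E} exists by \ref{H1}.
\end{proof}

\subsection{A criterion in terms of the mass}

\begin{lemma}\label{le:pair}
Let $R$ and $R'$ be $\ip$-neighbours that are both $\ip$-transitive. Then every order in the spinor genus of $R$ is conjugate to $R$ or to $R'$.
\end{lemma}

\begin{proof}
All $\ip$-neighbours of $R$ are conjugate to $R'$, and all $\ip$-neighbours of $R'$ are conjugate to $R$. A chain starting at $R$ therefore meets only these types. Now apply Lemma~\ref{le:connected}.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $K$ satisfy \eqref{eq:star}, and let $\mu$ be as in Lemma~\ref{le:mass}. Let $\ip$ be a dyadic prime, and let $w>0$ be such that $|\Gamma(R)|\le w$ for every $\ip$-intransitive maximal order $R$. Assume that one of the following holds:
\begin{enumerate}
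\item\label{c:one} $|\Gamma(R)|\le1/\mu$ for every maximal order $R$;
\item\label{c:star} $\ip$ has a totally positive generator and $\mu<2/w$;
\item\label{c:bip} $\ip$ has no totally positive generator and $\mu\le1/w$.
\end{enumerate}
Then there is a universal ternary quadratic form over $K$.

Moreover, $R^0$ is universal for every $R$ in a full spinor genus in case \ref{c:one}, for every $\ip$-intransitive $R$ in a full spinor genus in case \ref{c:star}, and for every $\ip$-intransitive $R$ in case \ref{c:bip}.
\end{theorem}

In particular, the inequality $\mu\le1/w$ is sufficient whatever the narrow class of $\ip$ is.

\begin{proof}
\ref{c:one} Every type has mass at least $\mu$, so every spinor genus consists of one type. A full spinor genus exists by Lemma~\ref{le:full}, and its type gives a universal form.

\medskip

\ref{c:star} Let $S$ be a full spinor genus. It is closed under taking $\ip$-neighbours. We will find $R\in S$ with the following property:
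\begin{equation}\label{eq:cover}
\text{if $R'\in S$ is not conjugate to $R$, then all $\ip$-neighbours of $R'$ are conjugate to $R$.}
\end{equation}

Two $\ip$-intransitive types would have total mass at least $2/w>\mu$, so $S$ contains at most one. Suppose first that $R\in S$ is $\ip$-intransitive, and let $R'\in S$ be of another type. Then $R'$ is $\ip$-transitive. If it had a $\ip$-transitive neighbour, then all orders in $S$ would be $\ip$-transitive by Lemma~\ref{le:pair}. Hence all its neighbours are $\ip$-intransitive, which gives \eqref{eq:cover}.

Suppose next that all orders in $S$ are $\ip$-transitive. Take any $R\in S$ and any $\ip$-neighbour $R'$ of it. By Lemma~\ref{le:pair}, $S$ has no further types. All neighbours of $R'$ are conjugate to $R$, so \eqref{eq:cover} holds again.

Now let $\alpha\in\OK^+$. As $S$ is full, some $R'\in S$ contains an element $v$ with $v^2=-\alpha$. By Lemma~\ref{le:move}, $v$ also lies in a $\ip$-neighbour of $R'$. By \eqref{eq:cover}, one of these two orders is conjugate to $R$. Thus $R^0$ represents $\alpha$.

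\medskip

\ref{c:bip} Here $\ip$-neighbours always lie in different spinor genera. We first find an order $R$ whose type is alone in its spinor genus. Any $\ip$-intransitive order has this property, since its type has mass at least $1/w\ge\mu$. If all orders are $\ip$-transitive, then every order has this property by Lemma~\ref{le:pair}.

Let $\alpha\in\OK^+$. By \ref{H1} and Lemma~\ref{le:move}, a square root of $-\alpha$ lies in two maximal orders that are $\ip$-neighbours. One of them belongs to the spinor genus of $R$, and so is conjugate to $R$. Thus $R^0$ represents $\alpha$.
\end{proof}

\section{Universal ternary forms over real quadratic fields}

In this section, $K=\Q(\sqrt D)$ with $D\in\{6,7,13,17,21,33,41\}$. We first check that Theorem~\ref{th:criterion} applies, and then identify the forms in \eqref{eq:forms}.

\subsection{Existence}

All seven fields have class number $1$. The fundamental unit has norm $-1$ for $D=13,17,41$, and norm $+1$ otherwise. If $\Delta$ is the discriminant of $K$ and $\sigma$ is the sum of divisors, then Siegel's formula (see \cite{Za}) reads
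\[
\zeta_K(-1)=\frac1{60}\sum_{\substack{m\in\Z,\ m^2<\Delta\\ m\equiv\Delta\ (\mathrm{mod}\ 2)}}\sigma\Bigl(\frac{\Delta-m^2}4\Bigr).
\]
This gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
D&6&7&13&17&21&33&41\\ \hline
h^+&2&2&1&1&2&2&1\\
\zeta_K(-1)&1/2&2/3&1/6&1/3&1/3&1&4/3\\
\mu&1/8&1/6&1/12&1/6&1/12&1/4&2/3
\end{array}
\]

\begin{proposition}\label{pr:quadratic}
In Theorem~\ref{th:criterion}, condition \ref{c:one} holds for $D=13,17,21$. For a suitable prime $\ip$ of norm $2$, condition \ref{c:star} holds for $D=7,41$, and condition \ref{c:bip} holds for $D=6,33$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{le:units} throughout. As $K$ contains none of $\sqrt2$, $\sqrt3$, $\sqrt5$, every element of $\Gamma(R)$ has order $1$, $2$, $3$, $4$ or $6$. Order $4$ can occur only for $D=6,7$.

For $D=13$ and $21$, it follows that $|\Gamma(R)|\le12=1/\mu$. For $D=17$, elements of order $6$ and subgroups isomorphic to $(\Z/2\Z)^2$ are also excluded, so $|\Gamma(R)|\le6=1/\mu$.

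In the other cases, we take $\ip$ of norm $2$. If $R$ is $\ip$-intransitive, then $\Gamma(R)$ is a cyclic or dihedral $2$-group.
\begin{itemize}
\item For $D=7$, the prime $\ip=(3+\sqrt7)$ has a totally positive generator. We can take $w=8$, and $\mu=1/6<2/w$.
\item For $D=41$, we have $h^+=1$ and $2$ splits. By Lemma~\ref{le:units}\ref{u:klein}, we can take $w=2$, and $\mu=2/3<2/w$.
\item For $D=6$, let $\ip=(2+\sqrt6)$. All its generators have norm $-2$. We can take $w=8$, and $\mu=1/w$.
\item For $D=33$, let $\ip=\bigl(\frac{5+\sqrt{33}}2\bigr)$. Again all generators have norm $-2$. We can take $w=4$, and $\mu=1/w$.\qedhere
\end{itemize}
\end{proof}

\subsection{Explicit forms}

\begin{theorem}\label{th:explicit}
Each form $Q_D$ in \eqref{eq:forms} is universal over $\Q(\sqrt D)$.
\end{theorem}

\begin{proof}
We have $\disc Q_D=1$ for $D\ne21$. For $D=21$, put $\varepsilon=\frac{5+\sqrt{21}}2\in\UK^+$. Then $\bigl(\frac{3+\sqrt{21}}2\bigr)^2=3\varepsilon$, and so $\disc Q_{21}=\varepsilon^2$. In each case $Q_D(x,y,0)$ is positive definite, and hence so is $Q_D$. By Lemma~\ref{le:genus}, we may identify $(\OK^3,Q_D)$ with $R^0$ for a maximal order $R$.

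By Proposition~\ref{pr:quadratic} and the last part of Theorem~\ref{th:criterion}, it remains to show that the spinor genus of $R$ is full for $D=7,21$, and that $R$ is $\ip$-intransitive for $D=6,7,33,41$. By Lemma~\ref{le:units}\ref{u:trans}, the latter means that $\Gamma(R)$ has no element of order $3$. We will use that an irrational integer of $K$ has a conjugate of absolute value at least $\sqrt\Delta/2$.

\medskip

\emph{Fullness for $D=7,21$.} The product $u=e_2e_3\in R$ has trace $-b(e_2,e_3)$ and norm $Q_D(e_2)Q_D(e_3)$. Its discriminant is therefore $7-8=-1$ for $D=7$, and $3\varepsilon-4\varepsilon=-\varepsilon$ for $D=21$. In both cases this is a unit, so $K(u)/K$ is unramified at all primes and $\OK[u]\simeq\mathcal O_E$. Thus Lemma~\ref{le:full}\ref{f:E} applies.

\medskip

\emph{Intransitivity for $D=6,7$.} Write $Q_D=x^2+y^2+2z^2+sxz+tyz$, where $(s,t)=(\sqrt6,1)$ or $(0,\sqrt7)$. Then
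\[
4Q_D=(2x+sz)^2+(2y+tz)^2+z^2.
\]
If $Q_D(x,y,z)=1$, then all conjugates of $2x+sz$, $2y+tz$ and $z$ lie in $[-2,2]$, so these three numbers are rational integers. One of them is $\pm2$ and the others vanish. Thus the vectors of norm $1$ are exactly
\[
\pm e_1,\qquad \pm e_2,\qquad \pm(2e_3-se_1-te_2).
\]
They span the quadratic space, so an isometry of order $3$ would have to permute the three pairs cyclically. This is impossible, because the ideal $b(e_1,R^0)=(2,s)$ is proper, while $b(e_2,R^0)=(2,t)=\OK$. As $\Gamma(R)$ acts faithfully on $R^0$, it has no element of order $3$.

\medskip

\emph{Intransitivity for $D=33,41$.} Let $t=2\sqrt{33}$ or $\sqrt{41}$ be the coefficient of $yz$. Then
\[
28Q_D=7(2x+y)^2+(7y+2tz)^2+4z^2.
\]
If $Q_D(x,y,z)=1$, then all conjugates of $2x+y$ and $z$ have absolute value at most $\sqrt7<\sqrt\Delta/2$. Both numbers therefore lie in $\{0,\pm1,\pm2\}$, and
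\[
(7y+2tz)^2\in\{28,24,21,17,12,5,0\}.
\]
Only $0$ is a square in $K$. Hence $z=y=0$, and the only vectors of norm $1$ are $\pm e_1$.

As in the proof of Lemma~\ref{le:units}\ref{u:trans}, an element of order $3$ in $\Gamma(R)$ would give a primitive cube root of unity $\omega\in R$. Conjugation by $\omega$ has odd order and permutes $\pm e_1$, so it fixes $e_1$. Then $\omega\in K(e_1)\simeq K(\sqrt{-1})$. This gives $\sqrt3\in K$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Existence follows from \cite{CKR} for $D=2,3,5$, and from Theorem~\ref{th:explicit} for the other listed values.

Conversely, the main result of \cite{KKPYZ} states that a universal ternary lattice over $\Q(\sqrt D)$ can exist only for
\[
D\in\{2,3,5,6,7,10,13,17,21,33,41,65,77\}.
\]
For $D=10$ and $65$, the lattices left as candidates there are not free, so they do not give quadratic forms (see also \cite[Section~1]{KK}).
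\end{proof}

\section{Ternary forms over fields of higher degree}

\subsection{Quartic fields}

Each discriminant in Theorem~\ref{th:quartic} belongs to a unique totally real quartic field, and all ten fields have class number $1$. Their narrow class numbers and the splitting of $2$ are standard data, available in \cite{LMFDB}. In degree $4$, Siegel's formula shows that $30\zeta_K(-1)$ is an integer. It can therefore be recovered from a truncated Euler product through $\zeta_K(-1)=\Delta^{3/2}\zeta_K(2)/(2\pi^2)^4$. The table lists these invariants and, where we need one, the norm of a dyadic prime $\ip$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
\Delta&\text{field or defining polynomial}&h^+&\zeta_K(-1)&\mu&\N\ip\\ \hline
725&\Q\bigl(\sqrt{7+2\sqrt5}\bigr)&1&2/15&1/60&\\
1125&\Q(\zeta_{15}+\zeta_{15}^{-1})&2&4/15&1/60&\\
1600&\Q(\sqrt2,\sqrt5)&1&7/15&7/120&4\\
1957&t^4-4t^2-t+1&1&2/3&1/12&\\
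2000&\Q(\zeta_{20}+\zeta_{20}^{-1})&2&2/3&1/24&4\\
2048&\Q(\zeta_{16}+\zeta_{16}^{-1})&1&5/6&5/48&2\\
2225&\Q\bigl(\sqrt{38+2\sqrt5}\bigr)&1&4/5&1/10&4\\
2304&\Q(\sqrt2,\sqrt3)&2&1&1/16&2\\
2777&t^4-t^3-4t^2+t+2&1&4/3&1/6&2\\
6809&t^4-5t^2-t+1&1&16/3&2/3&2
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{th:quartic}]
We verify the hypotheses of Theorem~\ref{th:criterion} using Lemma~\ref{le:units}. Let $n$ be the order of an element of $\Gamma(R)$. Then $\zeta_n+\zeta_n^{-1}\in K$, so
\[
n\in\{1,2,3,4,5,6,8,10,12,15,16,20,24,30\}.
\]
In particular, $|\Gamma(R)|\le60$. If $\Delta$ is prime to $30$, then $n\le3$ and $|\Gamma(R)|\le12$. Thus condition \ref{c:one} of the theorem holds for $\Delta=725$, $1125$ and $1957$.

Next, let $\N\ip=4$ and let $R$ be $\ip$-intransitive, so that $5\nmid|\Gamma(R)|$.
\begin{itemize}
\item For $\Delta=1600$ and $2000$, we have $n\in\{1,2,3,4,6,8\}$, and we can take $w=24$. In the first case, $h^+=1$ and $\mu=7/120<2/w$. In the second, $\mu=1/w$.
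\item For $\Delta=2225$, the primes $2$ and $3$ are unramified, so $n\le3$ and we can take $w=12$. Here $h^+=1$ and $\mu=1/10<2/w$.
\end{itemize}

Finally, let $\N\ip=2$ and let $R$ be $\ip$-intransitive. None of the four remaining fields contains $\sqrt5$, so $\Gamma(R)$ is a cyclic or dihedral $2$-group.
\begin{itemize}
\item For $\Delta=2048$, the number $2+\zeta_{16}+\zeta_{16}^{-1}$ and its conjugates have norm $2$, so none of them is a unit times a square. Hence $n\le8$, and we can take $w=16$. Here $h^+=1$ and $\mu=5/48<2/w$.
\item For $\Delta=2304$, we have $\zeta_{16}+\zeta_{16}^{-1}\notin K$. We can again take $w=16$, and $\mu=1/w$.
\item For $\Delta=2777$ and $6809$, we have $n\le2$, $h^+=1$ and $K_\ip=\Q_2$. By Lemma~\ref{le:units}\ref{u:klein}, we can take $w=2$, and $\mu<1=2/w$.
\end{itemize}
In every case, one of the conditions of Theorem~\ref{th:criterion} holds.
\end{proof}

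\subsection{A sextic field}

\begin{proposition}\label{pr:sextic}
Over $K=\Q(\zeta_{21}+\zeta_{21}^{-1})$, there is a positive definite ternary quadratic form that represents every $\alpha\in\OK^+$ for which $3\alpha$ is not a square.
\end{proposition}

\begin{proof}
Here $h=1$, $h^+=2$ and $E=\Q(\zeta_{21})=K(\sqrt{-3})$. We factor $\zeta_K$ into Dirichlet $L$-functions and group the characters by their orders $1$, $2$, $3$, $6$. This gives
\[
\zeta_K(-1)=\Bigl(-\frac1{12}\Bigr)\cdot(-4)\cdot\frac47\cdot28=\frac{16}3,
\]
so $\mu=1/12$.

The prime $2$ is inert and so has even local degree. Therefore $H$ is the Hamilton quaternion algebra over $K$. Let $R$ be a maximal order containing the Hurwitz quaternions. Then $\Gamma(R)$ contains $A_4$, and it has no element of order $4$ or $5$ by Lemma~\ref{le:units}\ref{u:order}. Hence $|\Gamma(R)|=12$, and the type of $R$ is alone in its spinor genus. By Lemma~\ref{le:full}\ref{f:both}, $R^0$ represents every $\alpha\in\OK^+$ with $K(\sqrt{-\alpha})\neq K(\sqrt{-3})$.
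\end{proof}

\section{Notes on the remaining fields}\label{se:notes}

Theorems~\ref{th:main} and~\ref{th:quartic} give twenty fields with a universal ternary quadratic form, compared with three in the classical case. They also show that the number of such real quadratic fields is ten or eleven.

The undecided field $\Q(\sqrt{77})$ satisfies \eqref{eq:star} with $\mu=1/2$. Its only dyadic prime $\ip$ has norm $4$, and no group $\Gamma(R)$ has an element of order $5$. Every maximal order is therefore $\ip$-intransitive. Since an order containing the Hurwitz quaternions has $|\Gamma(R)|\ge12$, none of the conditions of Theorem~\ref{th:criterion} holds. At an odd prime, Lemma~\ref{le:move} moves only those $\alpha$ for which $-\alpha$ is a square modulo that prime, so no finite set of odd primes can take over the role of $\ip$. The non-free candidates of \cite{KKPYZ} over $\Q(\sqrt{10})$ and $\Q(\sqrt{65})$ are not treated here either.

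Our criterion is only sufficient, and we make no claim that the list in Theorem~\ref{th:quartic} is complete. We do not know whether a universal ternary form exists in any degree greater than $4$.

\end{document}
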